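# Star flows with singularities of different indices on every manifold of dimension at least five

Claude

*Autonomous unpublished manuscript*

**Abstract.** Da Luz constructed an open set of vector fields on $S^3\times\mathbb{RP}^2$ that are star in a region containing a chain class with two singularities of different indices. We show that such classes exist on every closed manifold of dimension at least five, for vector fields that are star on the whole manifold. We realize every possible pair of indices, with any number of singularities of each index, and with no dominated splitting of the tangent flow. The construction also answers a question of Crovisier and Yang in the negative. Finally, we prove an entropy bound which implies that, for an open and dense set of star fields, there are finitely many chain classes and all are robustly chain transitive.

## 1. Introduction

Let $M$ be a closed manifold of dimension $d$. Vector fields carry the $C^1$ topology, and $\varphi_t$ denotes the flow. A field is *star* if all singularities and periodic orbits of all nearby fields are hyperbolic. *Index* means the dimension of the stable space. *Class* means chain recurrence class, and a class is *non-trivial* if it is not a single orbit.

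Let $\operatorname{Inv}(Y,N)$ be the maximal invariant set of $Y$ in $N$. A class of $X$ is *robustly chain transitive* if it has a compact neighbourhood $N$ such that, for every $Y$ near $X$, $\operatorname{Inv}(Y,N)$ is a class contained in $\operatorname{int}N$.

A compact invariant set is *sectional hyperbolic with rate $\eta>0$* if it has a dominated splitting $E^{ss}\oplus E^{cu}$, where $E^{ss}$ is uniformly contracted and $D\varphi_t$ multiplies areas of $2$-planes in $E^{cu}$ by at least $\mathrm{const}\cdot e^{\eta t}$ for $t\ge0$.

### Previous results

Zhu, Gan and Wen [ZGW] conjectured that a (generic) star field has finitely many classes, all sectional hyperbolic up to time reversal. Shi, Gan and Wen [SGW] proved the second assertion for generic fields in dimension four, and in any dimension when the singularities of each class have equal indices.

Da Luz [dL, Theorem 1] disproved the second assertion. She found an open set of fields on $S^3\times\mathbb{RP}^2$ that are star in a region $U$. The maximal invariant set in $U$ is a class with two singularities, of indices $3$ and $2$, both accumulated by periodic orbits. Bonatti and da Luz [BdL] gave a non-robust example in dimension three. To my knowledge, da Luz's example and its normally hyperbolic extensions are the only robust ones known.

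On the first assertion, Pacifico, Yang and Yang [PYY2] proved that classes of generic star fields with positive entropy are isolated. They left the case of zero entropy as a conjecture, and later proved an ergodic version of it [PYY3]. The related preprint [RV] is discussed below.

### New results

**Theorem A.** *Let $M$ be any closed manifold of dimension $d\ge5$. Let $2\le s\le d-3$ and $a,b\ge1$. There are a non-empty open set $\mathcal U$ of vector fields and a compact set $N$, contained in a ball, such that every $Y\in\mathcal U$ has the following properties.*

1. *$Y$ is star on all of $M$ and has finitely many classes. All its periodic orbits have index $s$, and none has a homoclinic tangency.*
2. *$C_Y=\operatorname{Inv}(Y,N)$ is a class contained in $\operatorname{int}N$. It has exactly $a+b$ singularities: $a$ of index $s+1$ and $b$ of index $s$.*
3. *These singularities all lie in the homoclinic class of one periodic orbit.*
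4. *The tangent flow has no dominated splitting over $C_Y$.*

*The range of indices is optimal. If every field in a non-empty open set of star fields has a class with singularities of indices $i<j$, then $j=i+1$ and $2\le i\le d-3$.*

Da Luz's theorem is contained in the case $M=S^3\times\mathbb{RP}^2$, $s=2$, $a=b=1$. By items 1 and 4, the strong Palis conjecture [dL, Conjecture 3] fails on every closed manifold of dimension at least five, in every $C^r$ topology. The new part of Theorem A is the existence statement; optimality follows from known results, much as in [SGW].

Crovisier and Yang [CY2] asked whether, open and densely, non-trivial sectional hyperbolic classes are robustly homoclinic classes. The answer is no.

**Theorem B.** *On every closed manifold of dimension $d\ge4$ there is a non-empty open set of star fields $Y$ with a robustly chain transitive, sectional hyperbolic class $C_Y$ containing a horseshoe, such that for a dense subset of these fields the periodic orbits are not dense in $C_Y$. The classes in Theorem A can be chosen to have this last property too.*

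The third result shows that robust chain transitivity, as in da Luz's example, holds for every class of a typical star field.

**Theorem C.**

1. *Let $C$ be a class of $X$ that is sectional hyperbolic with rate $\eta$ and has only hyperbolic singularities. Suppose that, for some singularity $\sigma\in C$, the class of $\sigma_Y$ is non-trivial for all $Y$ near $X$. Then $h_{\rm top}(X|_C)\ge\eta$.*
2. *For an open and dense set of star fields there are finitely many classes. Each is robustly chain transitive, and is either a singularity or contains a periodic orbit.*

The bound in part 1 was known for Lyapunov stable sets [PYY1, Theorem C].

Rego and Vivas [RV, Theorem 3.1] state that a generic non-trivial sectional hyperbolic class contains a periodic orbit, unless it is a homoclinic loop or consists of saddle connections. Together with [PYY2] and the Kupka–Smale theorem, this would also give generic finiteness. Our proof is different and does not use their work. Theorem B shows that their main theorem, which says that these classes are robustly homoclinic classes, cannot hold as stated.

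## 2. Tools

We use the following standard facts. A class is *isolated* if some neighbourhood of it meets no other class.

- The chain recurrent set $\operatorname{CR}(Y)$, the set $\operatorname{Inv}(Y,N)$ for compact $N$, and the class of a hyperbolic singularity or periodic orbit all vary upper semicontinuously with $Y$. Hence the classes of the singularities vary continuously at a generic field.
- Classes are connected. A point whose $\alpha$- and $\omega$-limit sets lie in one class belongs to that class.
- A non-trivial class containing a hyperbolic singularity $\sigma$ contains regular points of both $W^s(\sigma)$ and $W^u(\sigma)$.
- A hyperbolic class is isolated, and is a singularity or contains a periodic orbit.

Let $\Psi_t$ be the linear Poincaré flow on $\mathcal N=TM/\mathbb RX$, and let $m(\cdot)$ denote the conorm. Put $u=d-1-s$. Following [CLYZ], a compact invariant set $\Lambda$ is *multi-singular hyperbolic of index $s$* if the following hold for some $K,\lambda>0$ and all $t\ge0$.

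- **(M1)** Over the regular points of $\Lambda$ there is an invariant splitting $\mathcal N^s\oplus\mathcal N^u$, of dimensions $s$ and $u$, with $\|\Psi_t|_{\mathcal N^s}\|\le Ke^{-\lambda t}m(\Psi_t|_{\mathcal N^u})$.
- **(M2)** The singularities of $\Lambda$ have a compact isolating neighbourhood $B$ such that $\|\Psi_t|_{\mathcal N^s(p)}\|\le Ke^{-\lambda t}$ and $m(\Psi_t|_{\mathcal N^u(p)})\ge K^{-1}e^{\lambda t}$ whenever $p,\varphi_t(p)\in\Lambda\setminus B$.
- **(M3)** Each singularity $\sigma\in\Lambda$ has an invariant splitting $E^{ss}\oplus E^c\oplus E^{uu}$ of dimensions $s,1,u$. The eigenvalue $\lambda^c$ on $E^c$ is non-zero. The eigenvalues have real part $<-|\lambda^c|$ on $E^{ss}$ and $>|\lambda^c|$ on $E^{uu}$. One of $W^{ss}(\sigma)$, $W^{uu}(\sigma)$ meets $\Lambda$ only at $\sigma$.

Let $\mathcal M$ be the set of fields each of whose classes is a hyperbolic singularity or lies in a multi-singular hyperbolic set. We quote six results.

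**(T1)** [CLYZ, Theorems A–C] If $\Lambda$ is multi-singular hyperbolic, so is the maximal invariant set of any nearby field in a small neighbourhood of $\Lambda$, with the same index. Non-singular compact invariant subsets of $\Lambda$ are hyperbolic. A non-trivial class in $\Lambda$ whose singularities have equal indices is sectional hyperbolic up to time reversal.

**(T2)** [BdL; CLYZ, §1] The set $\mathcal M$ is an open and dense subset of the star fields.

**(T3)** [PYY2, Theorem A] Let $C$ be a non-trivial class of a generic star field. If $C$ has positive entropy, it is isolated and contains a periodic orbit. If $C$ has zero entropy, it is sectional hyperbolic up to time reversal.

**(T4)** [GY; see CY1, Theorem 8.2] For a generic field, a non-trivial class containing a singularity of index $d-1$ is Lyapunov stable.

**(T5)** [PYY1, Theorem A] Near a sectional hyperbolic set with hyperbolic singularities, the maximal invariant sets of all nearby fields are entropy expansive at a common scale. By [Bo], the entropies of their compact invariant subsets can therefore be computed at one fixed scale.

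**(T6)** (Yomdin's reparametrization theorem [Yo, Gr].) Let $f$ be a $C^\infty$ diffeomorphism of a closed manifold $\hat M$, and let $\delta>0$. There is $\epsilon>0$ such that, for every $C^\infty$ map $\psi:[0,1]^k\to\hat M$ and every $\epsilon'>0$, there is $K$ with the following property. For each Bowen ball
$$B_n(p,\epsilon)=\{q:\ \operatorname{dist}(f^ip,f^iq)<\epsilon\text{ for }0\le i\le n\},$$
the set $\psi^{-1}(B_n(p,\epsilon))$ is covered by the images of at most $Ke^{\delta n}$ maps $\theta\in C^1([0,1]^k,[0,1]^k)$ satisfying $\|D(f^i\circ\psi\circ\theta)\|\le\epsilon'$ for $0\le i\le n$.

**Lemma 1.** *Let $\mathcal W\subset\mathcal M$ be open, and suppose that generic fields in $\mathcal W$ have only isolated classes. Then, on an open and dense subset of $\mathcal W$, the number of classes is finite and locally constant, and every class is robustly chain transitive.*

*Proof.* By (T1), every class of a field in $\mathcal M$ contains a hyperbolic singularity or periodic orbit. Such orbits, if they lie in distinct classes, remain in distinct classes after perturbation. So the number $n(X)$ of classes is lower semicontinuous.

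By compactness, $n$ is finite generically in $\mathcal W$. By Baire's theorem, every non-empty open subset of $\mathcal W$ contains a non-empty open set where $n$ is bounded. Near a maximum point in that set, $n$ is constant.

Suppose $n$ is finite and constant near $X$. Choose a singularity or periodic orbit $\gamma_i$ in each class, and disjoint compact neighbourhoods $N_i$ of the classes. For $Y$ near $X$, the classes are exactly those of the continuations $\gamma_{i,Y}$, and the $i$-th lies in $\operatorname{int}N_i$. A point of $\operatorname{Inv}(Y,N_i)$ has both limit sets in this class, so it belongs to it. ∎

The next lemma turns local examples into global ones. It uses a Lyapunov function of the kind introduced by Wilson and Yorke [WY].

**Lemma 2.** *Let $X_0$ be a smooth field on $M$, and let $N_0$ be compact with $\Lambda=\operatorname{Inv}(X_0,N_0)\subset\operatorname{int}N_0$. There is a smooth field $X$, equal to $X_0$ near $N_0$, such that $\operatorname{CR}(X)\setminus\Lambda$ is a finite set of hyperbolic singularities.*

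*Proof.* The orbit of a point $p\in N_0\setminus\Lambda$ leaves $N_0$, say in forward time; the other case is symmetric. Take a thin flow box around an orbit arc through $p$, disjoint from $\Lambda$, whose final portion lies outside $N_0$.

In flow box coordinates $(w,\tau)$, put $L_p=-\beta(w)\gamma(\tau)$. Here $\beta,\gamma\ge0$ have compact support, $\beta\gamma'>0$ at $p$, and $\gamma'<0$ only in the final portion. Extend $L_p$ by zero. Then $X_0L_p\le0$ on $N_0$, strictly near $p$.

A countable sum of these functions, with small positive coefficients, gives a smooth $L$ with $L=0$ on $\Lambda$ and $X_0L<0$ on $N_0\setminus\Lambda$. The inequality also holds on $W\setminus\Lambda$ for some open $W\supset N_0$.

Choose $\rho:M\to[0,1]$ supported in $W$ and equal to $1$ near $N_0$. The critical points of $L$ outside $\Lambda$ form a compact set disjoint from $\operatorname{supp}\rho$. Perturb $L$ off $\operatorname{supp}\rho$ to make them non-degenerate, hence finite in number. Set
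$$X=\rho X_0-(1-\rho)\nabla L.$$
These critical points are hyperbolic singularities of $X$. Outside their union with $\Lambda$ we have $XL<0$, and on this union $L$ takes finitely many values. Every other value $c$ defines a trapping region $\{L\le c\}$. So no other point is chain recurrent. ∎

## 3. The local model

Fix $u\ge2$, $s\ge1$, $a\ge1$ and $b\ge0$, with $s\ge2$ if $b\ge1$. Put $d=u+s+1$. We attach $a+b$ linear singularities to a horseshoe that is a blender in the sense of Bonatti and Díaz [BD]. When $s\geq 2$, it is a blender in both time directions.

We use maximum norms in coordinates, and write $I=[-1,1]$, $x=(x_1,x')\in\mathbb R^u$ and $y\in\mathbb R^s$.

### Strips

On $\mathbb R^k$ with $k\ge2$, define
$$g_\pm(w)=\left(\tfrac23w_1\pm\tfrac14,\ \tfrac1{10}w_2\pm\tfrac12,\ \tfrac1{10}w_3,\ \dots,\ \tfrac1{10}w_k\right).$$
For $k=1$, put $g_\pm(w)=\frac1{10}w\pm\frac12$.

Choose $0<\varepsilon<1/200$ and points $c_j\in\mathbb R^u$, for $1\le j\le a+b+2$, so that the cubes $c_j+\varepsilon I^u$ are disjoint and lie in $(-\frac14,\frac14)^u$. Choose $c_j'\in\mathbb R^s$ likewise. The vertical and horizontal strips are
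$$V_\pm=g_\pm(I^u)\times I^s,\qquad H_\pm=I^u\times g_\pm(I^s),$$
$$V_j=(c_j+\varepsilon A_jI^u)\times I^s,\qquad H_j=I^u\times(c'_j+\varepsilon A'_jI^s).$$

For $j\le a+b$, the matrices $A_j,A'_j$ are the identity. For the last two values of $j$, they are block diagonal, with positive determinant and norm at most $1$. Their blocks are positive scalars, or $2\times2$ blocks with non-real eigenvalues, and different blocks have eigenvalues of different moduli. With the eigenvalues ordered by modulus, the non-real pairs occupy positions $(1,2),(3,4),\dots$ for one value of $j$, and $(2,3),(4,5),\dots$ for the other.

The vertical strips are pairwise disjoint, and so are the horizontal strips.

### Cubes and tubes

Take disjoint translates $B_0,\dots,B_{a+b}$ of $[-2,2]^d$ in $\mathbb R^d$. On $B_0$ use coordinates $(x,y,\tau)$ and the field $\partial_\tau$. Let $Q=I^{d-1}\times\{0\}$. We regard the strips as subsets of $Q$. We also copy the vertical strips to the top face of $B_0$ and the horizontal strips to its bottom face.

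A *tube* is a flow box that meets the cubes exactly in its two ends. Given disjoint parallelepipeds in the interiors of outgoing and incoming faces, any affine holonomies between them that preserve the transverse orientation can be realized by disjoint tubes. To do this, join the centres by disjoint arcs, which is possible since $d\ge3$. Frame the arcs compatibly with their ends, using the connectedness of $GL^+(d-1)$. In flow collars of the faces, shrink the parallelepipeds to thin cross-sections, and carry these along the arcs. Doing this for slightly larger parallelepipeds defines a smooth field near the union of the cubes and tubes.

We make three kinds of connections.

**Regular branches.** Join $V_\pm$ to $H_\pm$ with holonomy $f_\pm(x,y)=(g_\pm^{-1}x,g_\pm y)$. For the last two values of $j$, join $V_j$ to $H_j$ with holonomy $(c_j+\varepsilon A_j\bar x,y)\mapsto(\bar x,c'_j+\varepsilon A'_jy)$.

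**Positive singularities, $1\le j\le a$.** On $B_j$ use coordinates $(\xi,z,\zeta)\in\mathbb R^u\times\mathbb R\times\mathbb R^s$ and the field
$$(2\xi,\,-z,\,-2\zeta).$$
Its zero $\sigma_j$ has index $s+1$. An entry tube joins $V_j$ to $\{z=2;\ |\xi|,|\zeta|\le1\}$, with holonomy
$$\xi=(x-c_j)/\varepsilon,\qquad \zeta=Ry.$$
An exit tube joins $\{\xi_1=2;\ |z|,|\xi'|,|\zeta|\le1\}$ to $H_j$, with holonomy
$$\bar x=(z,\xi'),\qquad \bar y=c'_j+\varepsilon R'\zeta.\tag{1}$$
Each of $R,R'$ is the identity or a coordinate reflection, as orientation requires.

**Negative singularities, $a<j\le a+b$.** Make the same construction with time reversed, exchanging the roles of $(x,u,c_j,V_j)$ and $(y,s,c'_j,H_j)$. The zero $\sigma_j$ has index $s$. Statements about negative singularities follow from those about positive ones by this symmetry.

Let $N_0$ be the union of the cubes and tubes, let $X_0$ be the resulting field, and put $\Lambda=\operatorname{Inv}(X_0,N_0)$.

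**Proposition 3.** *The set $\Lambda$ lies in $\operatorname{int}N_0$ and is multi-singular hyperbolic of index $s$. Each point of $\Lambda\cap Q$ is interior to a vertical strip and to a horizontal strip.*

*Proof.* **Step 1: the orbits.** An orbit in $N_0$ enters or leaves a cube only through a tube. So every regular orbit of $\Lambda$ crosses $Q$. Each crossing lies in a vertical and a horizontal strip, and therefore has norm at most $11/12$.

Suppose that, between consecutive crossings $(x,y)$ and $(\bar x,\bar y)$, the orbit spends time $T$ in a positive cube $B_j$. Then $\bar x_1=2e^{-T}$, and in Shilnikov's cross form the passage is
$$x=c_j+\tfrac\varepsilon4\bar x_1^2\,(2,\bar x'),\qquad \bar y=c'_j+\tfrac\varepsilon4\bar x_1^2\,R'Ry.\tag{2}$$
An orbit converging to $\sigma_j$ has $x=c_j$ at its last crossing. An orbit issuing from $\sigma_j$ has $\bar x_1=0$ and $\bar y=c'_j$ at its first crossing.

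These formulas, and those of the regular branches, show that $\Lambda$ avoids the boundaries of the strips and the lateral boundaries of the tubes. Within a cube, its orbits touch the boundary only at entry and exit. Hence $\Lambda\subset\operatorname{int}N_0$.

In a positive cube, $\zeta/z^2$ is constant along orbits with $z>0$, and $z=0$, $\zeta=0$ on $W^u_{\rm loc}(\sigma_j)$. Thus
$$z\ge0,\qquad |\zeta|\le z^2/4\qquad\text{on }\Lambda\cap B_j.\tag{3}$$
In particular $W^{ss}(\sigma_j)\cap\Lambda=\{\sigma_j\}$. The eigenvalues are $-2,-1,2$, so (M3) holds.

**Step 2: returns to $Q$.** Write each return as a map $(\bar x,y)\mapsto(x,\bar y)$. Its derivative has norm at most $2/3$ on a regular branch. By (2), the norm is at most $4\varepsilon e^{-T}$ on a singular branch. The time spent outside the singular cubes during one return is bounded. So there is $\lambda>0$ such that every return of duration $\tau$ satisfies
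$$\max(|dx|,|d\bar y|)\le e^{-\lambda\tau}\max(|d\bar x|,|dy|).$$
Consequently the cone $\{|dy|\le|dx|\}$ is mapped strictly into itself, and its vectors are expanded by at least $e^{\lambda\tau}$. The same holds for $\{|dx|\le|dy|\}$ in backward time.

Identify $\mathcal N$ with $TQ$ at crossings. On an orbit with a first crossing, put $\mathcal N^u=\{dy=0\}$ there and transport it by $\Psi$. On any other regular orbit, push $\{dy=0\}$ forward from earlier and earlier crossings to a fixed one, take a limit point, and transport it. Define $\mathcal N^s$ symmetrically.

At every crossing these spaces lie in their respective cones and are complementary. This proves (M2), with $B=B_1\cup\dots\cup B_{a+b}$. It also proves (M1) for orbit segments with both endpoints outside $\operatorname{int}B$.

**Step 3: domination inside a singular cube.** Consider an orbit segment of $\Lambda$, of duration $t$, in a positive cube. Let $\pi v=(v_\xi,v_z)$. By (3), $|(X_0)_\zeta|\le|\pi X_0|$.

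The space $\mathcal N^s$ is represented by an invariant family of vectors satisfying $|\pi v|\le\varepsilon|v_\zeta|$. Indeed, this holds on the exit face by (1), and it is preserved backwards. If the orbit never exits, we can take $\pi v=0$. These vectors make a definite angle with $X_0$, so
$$\|\Psi_t|_{\mathcal N^s}\|\le Ke^{-2t}.$$

Let $F\subset TM$ be the preimage of $\mathcal N^u$. On the entry face, $F$ is spanned by $X_0=(2\xi,-2,-2\zeta)$ and by vectors with $v_z=0$ and $|v_\zeta|\le\varepsilon|v_\xi|$. Hence $|v_\zeta|\le2|\pi v|$ on $F$, and this is preserved forwards. If the orbit issues from $\sigma_j$, then $v_\zeta=0$ on $F$.

So the norm in $\mathcal N$ of a vector $v\in F$ is uniformly comparable to $|\pi v\wedge\pi X_0|/|\pi X_0|$. The linear flow in $(\xi,z)$ multiplies areas by at least $e^t$ and lengths by at most $e^{2t}$. Therefore
$$m(\Psi_t|_{\mathcal N^u})\ge K^{-1}e^{-t}.$$

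This gives (M1) inside the cube. Any orbit segment splits into at most two segments inside singular cubes and at most one segment covered by Step 2. So (M1) holds in general. ∎

## 4. Proof of Theorem A

Steps 1–4 apply to all the parameters allowed in Section 3.

**Step 1: a global star field.** Place the model in a ball of $M$, extend $X_0$ arbitrarily, and let $X$ be given by Lemma 2. Let $\mathcal U_0$ be a small neighbourhood of $X$, with size depending only on $X$. For $Y\in\mathcal U_0$, put $\Lambda_Y=\operatorname{Inv}(Y,N_0)$.

By upper semicontinuity and (T1), the conclusions of Proposition 3 hold for $\Lambda_Y$. Its singularities are the continuations of the $\sigma_j$. Also, $\operatorname{CR}(Y)\setminus\Lambda_Y$ is a finite set of hyperbolic singularities, each forming a class.

Thus $\mathcal U_0\subset\mathcal M$, every $Y\in\mathcal U_0$ is star, and all its periodic orbits have index $s$. A periodic orbit together with a homoclinic orbit is a non-singular compact invariant subset of $\Lambda_Y$. It is hyperbolic by (T1), so there is no tangency.

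**Step 2: the blender.** The maps $f_\pm$ have continuations $f^Y_\pm$, defined on small fixed convex neighbourhoods of $V_\pm$. Let $\Gamma_Y$ be their suspended horseshoe. Let $P_Y\subset\Gamma_Y$ be the periodic orbit through the fixed point of $f^Y_+$, and let $C_Y$ be its class.

Put $\kappa=1/100$. A *$uu$-disc* is the graph of a $C^1$, $\kappa$-Lipschitz map
$$I^{u-1}\ni x'\longmapsto(x_1,y)\in[-\tfrac12,\tfrac12]\times I^s.$$

*Claim. Every $uu$-disc contains a point whose forward orbit follows the branches $f^Y_\pm$ forever. This point lies in $W^s(\Gamma_Y)$.*

Suppose $x_1(0)\ge0$; otherwise use $f_-$ instead of $f_+$. Then $-\kappa\le x_1\le\frac12$ on the disc. Its image under $f_+$ contains a graph over $I^{u-1}$ on which
$$\bar x_1=\tfrac32(x_1-\tfrac14)\in[-0.39,\,0.375],\qquad|\bar y|\le\tfrac{11}{12}.$$
The Lipschitz constant of this graph is at most $\frac3{20}\kappa$. These bounds have uniform slack, so the image under $f_+^Y$ also contains a $uu$-disc. Iterating gives nested non-empty compact subsets of the original disc. Any point of their intersection proves the claim.

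If $s\ge2$, the symmetric statement holds in backward time.

**Step 3: the singularities lie in the homoclinic class $\mathcal H(P_Y)$.** Let $\sigma=\sigma_j$ be positive. For $X$, the manifold $W^u(P_X)$ contains a disc $I^u\times\{y_0\}$ of $Q$, and $W^s(\sigma)$ contains $\{c_j\}\times I^s$. They intersect transversally, so the intersection persists for $Y$.

For $X$, the manifold $W^u(\sigma)$ crosses $Q$ in the disc $\{x_1=0,\ y=c'_j\}$. So $W^u(\sigma_Y)$ contains a $uu$-disc $D$ that is $C^1$-close to this one. By the claim, $D$ meets $W^s(\Gamma_Y)$. Hence $\sigma_Y\in C_Y$.

By the inclination lemma at $\sigma_Y$, the manifold $W^u(P_Y)$ contains $uu$-discs $D_n$ converging to $D$. Choose $q_n\in D_n\cap W^s(\Gamma_Y)$. The union of $\Gamma_Y$ and the orbit of $q_n$ is compact, non-singular and chain transitive. It lies in $\Lambda_Y$, so it is hyperbolic by (T1). By shadowing, it lies in $\mathcal H(P_Y)$.

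Letting $n\to\infty$, we find that $\mathcal H(P_Y)$ contains a regular orbit of $W^u(\sigma_Y)$, and hence contains $\sigma_Y$. Symmetrically, it contains each negative singularity, together with a regular orbit of its stable manifold.

**Step 4: isolation.** Every class of $Y$ other than $C_Y$ is a hyperbolic singularity or a non-singular subset of $\Lambda_Y$. It is therefore hyperbolic and isolated. The class $C_Y$ contains a horseshoe, so it is isolated for generic $Y$, by (T3).

Lemma 1 now gives a non-empty open set $\mathcal U\subset\mathcal U_0$ and a compact set $N\subset N_0$ such that each $Y\in\mathcal U$ has finitely many classes and $C_Y=\operatorname{Inv}(Y,N)\subset\operatorname{int}N$. This proves items 1–3.

**Step 5: no dominated splitting.** Assume $b\ge1$, and suppose $E\oplus F$ is a dominated splitting over $C_Y$.

The last two regular branches each have a periodic orbit. For $X$, these have full horizontal unstable discs and full vertical stable discs in $Q$. So their continuations are homoclinically related to $P_Y$. Their non-real multipliers persist, and a dominated splitting cannot separate a conjugate pair. By the choice of $A_j$ and $A'_j$, this forces $\dim E\in\{s,s+1\}$.

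Suppose $\dim E=s+1$. All periodic orbits have index $s$, so $Y$ is tangent to $E$ on those in $C_Y$. By continuity it is tangent to $E$ on $\mathcal H(P_Y)$. Follow backwards the regular orbit in $W^u(\sigma_Y)\cap\mathcal H(P_Y)$ found in Step 3. A limit of $Y/|Y|$ is a unit vector in $E(\sigma_Y)\cap E^u(\sigma_Y)$. But $E(\sigma_Y)=E^s(\sigma_Y)$, since both have dimension $s+1$. This is a contradiction.

The case $\dim E=s$ is symmetric, using a negative singularity. This proves item 4.

**Step 6: optimality.** Take a generic field in the given open set, and a class $C$ with singularities of indices $i<j$. By (T2) and (M3), $C$ lies in a multi-singular hyperbolic set of index $i$, and $j=i+1$. Both singularities are saddles, since $C$ is non-trivial.

Let $\sigma\in C$ have index $i$. Then $W^{ss}(\sigma)=W^s(\sigma)$ contains regular points of $C$. So (M3) gives $W^{uu}(\sigma)\cap C=\{\sigma\}$. If $j=d-1$, then $C$ is Lyapunov stable by (T4), so it contains $W^u(\sigma)$, a contradiction. Hence $i\le d-3$. Reversing time gives $i\ge2$. ∎

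## 5. Proof of Theorem B

For the first statement take $s=1$, $u=d-2$, $a=1$ and $b=0$ in the construction. By (T1), $C_Y$ is then sectional hyperbolic. The argument below applies to any allowed parameters. It makes an open piece of the class disappear along a short path of fields. A related phenomenon for diffeomorphisms appears in [BCGP].

Fix a $C^\infty$ field $Y\in\mathcal U$; such fields are dense. Let $D$ be the $uu$-disc associated with $\sigma_1$ in Step 3 above.

**Step 1: the class lies on one side of $D$.** In $B_1$, the local unstable manifold of the singularity is the graph $(z,\zeta)=w(\xi)$ of a $C^1$-small map. Put $v=(z,\zeta)-w(\xi)$. Since the graph is invariant, along orbits in $B_1$ we have
$$\dot v=(-v_z,-2v_\zeta)+O(\delta|v|),$$
where $\delta$ is as small as we wish if $\mathcal U_0$ is small. So the condition $|v_\zeta|\le v_z$ is preserved forwards. It holds on the entry set and on the graph, hence on all of $\Lambda_Y\cap B_1$.

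Let $E_0$ be the part of the exit set where $|z|,|\xi'|,|\zeta|\le0.95$. For every field in $\mathcal U_0$, the maximal invariant set in $N_0$ leaves $B_1$ only through $E_0$. The holonomy $h_Y:E_0\to Q$ is $C^1$-close to (1), and $\varepsilon<\kappa/2$. Thus every point of $\Lambda_Y\cap H_1$ has the form
$$q+v',\qquad q\in D,\qquad |v'-v'_1e_1|\le\kappa v'_1,\tag{4}$$
where $e_1$ is the unit vector in the $x_1$ direction.

**Step 2: a path of fields.** By suspending a small isotopy in a flow box inside the exit tube, we obtain a smooth path $Y_t\in\mathcal U$, $0\le t\le t_1$, with $Y_0=Y$ and $h_{Y_t}=h_Y+te_1$ on $E_0$. Here $t_1>0$ is arbitrarily small. The field in $B_1$ and the maps $f^Y_\pm$ are unchanged. Hence the points of $\Lambda_{Y_t}\cap H_1$ satisfy (4), with the same $D$ and with $v'_1\ge t$.

By the claim in Section 4, some $q_0\in D$ follows an infinite sequence of branches $\omega_1,\omega_2,\ldots\in\{+,-\}$. This point belongs to $C_Y$. Choose $n$ with $(4/3)^nt_1>4$, and define the compact set
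$$O=\{p\in H_1:\ f^Y_{\omega_i}\circ\dots\circ f^Y_{\omega_1}(p)\in V_{\omega_{i+1}}\text{ for }0\le i\le n\}.$$
Then $q_0\in O$. Crossings of $\Lambda_{Y_t}$ are interior to the strips, so $\Lambda_{Y_t}\cap O\subset\operatorname{int}_QO$ for all $t$.

We show that $\Lambda_{Y_{t_1}}\cap O=\emptyset$. Suppose $p=q+v'$ is in this set. Write $p-q_0=(\Delta x,\Delta y)$, and put
$$r=\max\big(|x'(q)-x'(q_0)|,\ v'_1\big)\ge t_1.$$
By (4) and the Lipschitz bound on $D$, we have $|\Delta x|\ge(1-\kappa)r$ and $|\Delta y|\le2\kappa r$.

On the convex sets $V_\pm$, the maps $f^Y_\pm$ preserve the inequality $|\Delta y|\le|\Delta x|$, and then multiply $|\Delta x|$ by at least $4/3$. After $n$ iterates the two points are more than $2$ apart. This is impossible in $Q$.

**Step 3: the last parameter.** Since $C_{Y_t}=\operatorname{Inv}(Y_t,N)$, the set of $t$ with $C_{Y_t}\cap O\ne\emptyset$ is closed. It contains $0$ but not $t_1$. Let $t_*<t_1$ be its maximum.

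The class $C_{Y_{t_*}}$ meets $\operatorname{int}_QO$. A periodic orbit of this class through $\operatorname{int}_QO$ would be hyperbolic. Its continuation would stay in $N$ and cross $O$ for some $t>t_*$, contradicting maximality. So the periodic orbits are not dense in $C_{Y_{t_*}}$, and $Y_{t_*}$ is arbitrarily close to $Y$. ∎

## 6. Proof of Theorem C

We first record that entropy at a fixed scale is upper semicontinuous.

**Lemma 4.** *Let $f$ be a homeomorphism of a closed manifold, and let $C$ be a compact invariant set with $h_{\rm top}(f|_C)<h$. For each $\epsilon>0$ there is $m\ge1$ with the following property. If $g$ is $C^0$-close to $f$, every $g$-invariant set in a small neighbourhood of $C$ is covered by at most $e^{hn}$ Bowen balls $B_n(\cdot,\epsilon)$ of $g$, for every multiple $n$ of $m$.*

*Proof.* For large $m$, cover $C$ by at most $e^{hm}$ open sets whose images under $f^0,\dots,f^m$ have diameter less than $\epsilon/2$. They also cover the $g$-invariant set. Code its points by the sets visited at times $0,m,\dots,n-m$. Points with the same code lie in one Bowen ball. ∎

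### Proof of part 1

Suppose $h_{\rm top}(X|_C)<\eta$, and fix $h_{\rm top}(X|_C)<h<\eta'<\eta$. We push $W^u(\sigma)$ in the weak stable direction along a one-parameter family. We then show that the parameters for which the class stays non-trivial have measure zero.

**Step 1: uniform estimates.** There are neighbourhoods $U$ of $C$ and $\mathcal V$ of $X$, a cone field $\mathcal C$ around $E^{cu}$ on $U$, and a constant $K$ with the following property. Suppose $Y\in\mathcal V$, $\varphi^Y_{[0,T]}(p)\subset U$, and $F\subset\mathcal C(p)$ is a subspace of dimension $\dim E^{cu}$. Then $F$ has a complement $E$ such that, for $0\le\tau\le T$:

- (a) $D\varphi^Y_\tau$ multiplies areas in $F$ by at least $K^{-1}e^{\eta'\tau}$;
- (b) the projection onto $D\varphi^Y_\tau F$ along $D\varphi^Y_\tau E$ has norm at most $K$.

To see this, choose narrow cones and a large time $T_0$. Over $C$, the map $D\varphi_{T_0}$ strictly preserves $\mathcal C$ and expands areas in it by more than $e^{\eta'T_0}$. Its inverse strictly preserves a cone around $E^{ss}$. These conditions are open. Obtain $E$ by pulling back a subspace of the latter cone from the last multiple of $T_0$ in $[0,T]$.

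Over $C$, the $E^{ss}$-component of $X$ is a bounded invariant section of a uniformly contracted bundle, so it vanishes. Since $C$ contains a regular orbit converging to $\sigma$, the space $E^{cu}(\sigma)$ contains a stable vector $e\ne0$. Area expansion allows only one stable direction. Hence
$$E^{cu}(\sigma)=E^u(\sigma)\oplus\mathbb Re.$$
Extend $e$ as a constant field in a chart.

By (T5) and Lemma 4, we can choose a $C^\infty$ field $Y$, as close to $X$ as we wish, such that the class of $\sigma_Y$ lies in $U$ and has entropy less than $h$. From now on $\varphi$ is the flow of $Y$.

Let $D$ be a small local unstable disc of $\sigma_Y$, with $Y$ pointing outwards along $S=\partial D$. For $p\in S$, the space $F_p=T_pD\oplus\mathbb Re$ lies in $\mathcal C(p)$.

**Step 2: the family.** Choose a smooth function $\rho\ge0$ supported in $[\frac13,\frac23]$, with integral $1$. The map $(p,\tau)\mapsto\varphi_\tau(p)$ is an injective immersion of $S\times\mathbb R$. So there is a smooth field $Z_0$ with
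$$Z_0(\varphi_\tau p)=\rho(\tau)\,D\varphi_\tau(p)e\qquad(p\in S,\ 0\le\tau\le1).$$

Let $T_1>1$ be a number to be fixed below. Multiply $Z_0$ by a cutoff with values in $[0,1]$ that equals $1$ on $\varphi_{[1/3,2/3]}(S)$ and vanishes near $D\cup\varphi_{[1,T_1]}(S)$. The resulting field $Z$ satisfies $\|Z\|_\infty\le\|Z_0\|_\infty$ and
$$\int_0^{T_1}D\varphi_{-\tau}Z(\varphi_\tau p)\,d\tau=e\qquad(p\in S).\tag{5}$$

Put $Y_t=Y+tZ$, with flow $\varphi^t$, for $|t|\le r$. The number $r>0$ is chosen small after $Z$. The disc $D$ is still a local unstable manifold of $\sigma_Y$ for $Y_t$. By hypothesis, the class $C_t$ of $\sigma_Y$ for $Y_t$ is non-trivial. Hence
$$C_t\cap S\ne\emptyset\qquad\text{for all }|t|\le r.\tag{6}$$

**Step 3: transversality.** Let $\Phi_T(p,t)=\varphi^t_T(p)$ on $S\times[-r,r]$. We show that, for suitable $K_1$, $T_1$ and $r$,
$$|\dot t|\le2K_1e^{-\eta'T}\,|D\Phi_T(v,\dot t)|\qquad\text{for all }(v,\dot t)\in T_pS\times\mathbb R,\tag{7}$$
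whenever $T\ge T_1$ and $\varphi^t_{[0,T]}(p)\subset U$.

Let $E$ be the complement of $F_p$ given by Step 1. Let $\alpha$ be the covector at $p$ that vanishes on $E\oplus T_pD$ and satisfies $\alpha(e)=1$. Since $Y_t(p)=Y(p)\in T_pD$ and $S$ is compact,
$$|\alpha(w)|\le\mathrm{const}\cdot|w\wedge Y_t(p)|\qquad(w\in F_p).$$
Now use (b), then (a), and the boundedness of $D\varphi^t_\tau Y_t(p)=Y_t(\varphi^t_\tau p)$. We obtain
$$|\alpha(D\varphi^t_{-\tau}w)|\le K_1e^{-\eta'\tau}|w|\qquad(0\le\tau\le T,\ w\in T_{\varphi^t_\tau p}M).\tag{8}$$
The constant $K_1$ is independent of $p,t,T,T_1$ and $Z$, provided $Y_t\in\mathcal V$.

Variation of constants gives
$$\alpha\big(D\varphi^t_{-T}\,D\Phi_T(v,\dot t)\big)=\dot t\int_0^T\alpha\big(D\varphi^t_{-\tau}Z(\varphi^t_\tau p)\big)\,d\tau.$$
This is an integral of Melnikov type. Fix $T_1$ so that $K_1\|Z_0\|_\infty e^{-\eta'T_1}/\eta'\le\frac14$. By (8), the integral over $[T_1,T]$ has modulus at most $\frac14$. By (5), continuity in $t$, and the bound $\|\alpha\|\le K_1$, the integral over $[0,T_1]$ is at least $\frac34$ when $r$ is small.

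So the whole integral is at least $\frac12$. Applying (8) with $\tau=T$ to the left side gives (7).

**Step 4: counting.** Let $f$ be the time-one map of the field $(Y+\beta(t)Z,0)$ on $M\times\mathbb R/4\mathbb Z$, where $\beta$ is smooth and $\beta(t)=t$ for $|t|\le1$. Fix $0<\delta<\eta'-h$, and take $\epsilon$ from (T6).

Reduce $r$ so that Lemma 4 applies to the invariant set
$$\hat C=\bigcup_{|t|\le r}C_t\times\{t\},$$
which lies near $C_0\times\{0\}$, and so that all the $C_t$ lie in one compact subset of $\operatorname{int}U$. For arbitrarily large $n$, the set $\hat C$ is covered by at most $e^{hn}$ Bowen balls $B_n(\cdot,\epsilon)$.

Cover $S\times[-r,r]$ by finitely many smooth cubes, and apply (T6). Then $\hat C\cap(S\times[-r,r])$ is covered by the images of at most $\mathrm{const}\cdot e^{(h+\delta)n}$ maps $\chi:[0,1]^k\to S\times[-r,r]$ satisfying
$$\|D(f^i\circ\chi)\|\le\epsilon'\qquad(0\le i\le n).$$

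Discard those whose image misses $\hat C$. If $\epsilon'$ is small, independently of $n$, every orbit starting in a remaining image stays in $U$ during $[0,n]$. By (7), the $t$-coordinate varies by at most $\mathrm{const}\cdot e^{-\eta'n}$ on each such image. By (6), these ranges of $t$ cover $[-r,r]$. Thus
$$2r\le\mathrm{const}\cdot e^{(h+\delta-\eta')n}$$
for arbitrarily large $n$. The right side tends to zero, a contradiction. ∎

### Proof of part 2

Let $X\in\mathcal M$ be generic, and let $C$ be a non-trivial class containing a singularity. This class varies continuously at $X$, so it stays non-trivial for all nearby fields.

If $C$ had zero entropy, it would be sectional hyperbolic up to time reversal, by (T3). This contradicts part 1. So $C$ has positive entropy, and by (T3) it is isolated and contains a periodic orbit. Every other class of $X$ is hyperbolic.

Thus all classes of a generic $X\in\mathcal M$ are isolated, and Lemma 1 applies with $\mathcal W=\mathcal M$. Take a generic $X$ in the open and dense set given by that lemma. The classes of nearby fields are the continuations of those of $X$. A class reduced to a hyperbolic singularity remains so, and every other class keeps a hyperbolic periodic orbit. The union of these neighbourhoods is open and dense in $\mathcal M$, hence in the star fields by (T2). ∎
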